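\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ft}[1]{\widehat{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Reciprocal polynomials with few zeros on the circle]
{New examples of reciprocal polynomials with boundedly many zeros on the unit circle and sets of coefficients which force many zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the coefficients of a reciprocal polynomial belong to $\{0,1\}$, or to $\{-1,1\}$, then the number of its zeros on the unit circle is known to tend to infinity with the number of terms. We show that this fails for the two other classical classes. There are reciprocal polynomials with coefficients in $\{-1,0,1\}$, arbitrarily many terms and exactly two zeros on the circle, which is the least possible number. There are also reciprocal polynomials of every odd degree with coefficients of modulus one and boundedly many zeros on the circle. In the opposite direction, we prove that the number of zeros does tend to infinity if the coefficients belong to a fixed finite subset of the circle or to any fixed pair of real numbers.
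\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reciprocal polynomials with few zeros on the circle}

We call a polynomial $P(z)=\sum_{k=0}^n a_kz^k$ of degree $n$ reciprocal if $a_{n-k}=\overline{a_k}$ for all $k$. Equivalently, the function
\begin{equation}\label{eq:fdef}
f(\theta)=e^{-in\theta/2}P(e^{i\theta})=\sum_{m\in\Z+\kappa}a(m)e^{im\theta}
\end{equation}
is real-valued. Here $\kappa=0$ for even $n$ and $\kappa=1/2$ for odd $n$, and $a(m)=a_{m+n/2}$ is understood to be zero for $|m|>n/2$. The zeros of $P$ on the unit circle correspond to the zeros of $f$ in $[0,2\pi)$. For a finite sum of exponentials $F$ we write $\ft F(m)$ for the coefficient of $e^{im\theta}$, and we call $m$ a frequency of $F$ if $\ft F(m)\ne0$.

Denote by $Z(P)$ the number of distinct zeros of $P$ on the unit circle and by $N(P)$ the number of its nonzero coefficients. We say that a set $R\subset\C$ \emph{forces zeros} if $Z(P)\to\infty$ as $N(P)\to\infty$, where $P$ runs over the reciprocal polynomials with all coefficients in $R$. The four classical choices of $R$ are
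\begin{equation}
\{0,1\},\qquad \{-1,1\},\qquad \{-1,0,1\},\qquad \{z:|z|=1\}.
\end{equation}

The question goes back to Littlewood \cite[Problem 22]{Lit68}, who suggested that a sum of $N$ distinct cosines has not much fewer than $N$ zeros in a period. This was disproved in \cite{BEFL08}; see also \cite{JS21}. Nevertheless, the set $\{0,1\}$ forces zeros. This was conjectured in \cite{BEFL08} and proved independently by Erd\'elyi \cite{Erd16} and Sahasrabudhe \cite{Sah19}. More generally, for bounded integer coefficients the number of zeros is large as soon as $|P(1)|$ is large; for explicit estimates see \cite{Sah19}, \cite{Erd20} and \cite{Bed24}. Such results say nothing when $P(1)$ stays bounded, which may happen if $R$ has elements of both signs. The first case of this kind was settled by Bedert \cite{Bed23}: the set $\{-1,1\}$ forces zeros, as had been conjectured by several authors.

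In the negative direction, it was observed in \cite{Erd16} and \cite{Sah19} that the sums
\begin{equation}\label{eq:known}
2\cos\theta-\cos3\theta+\cos5\theta-\dots+(-1)^k\cos(2k+1)\theta
\end{equation}
have only two zeros in a period. The coefficient $2$ is essential here: if it is replaced by $1$, then $2k$ double zeros appear. Thus the set $\{-1,0,1\}$ lies between the theorem of Bedert and this example, and neither of them applies to it. To our knowledge the question has remained open for this set, and also for the unit circle. Our first two results answer it in both cases.

\begin{thm}\label{thm:height}
For every $k\ge1$ the quotient
\begin{equation}\label{eq:Pk}
P_k(z)=\frac{(1+z+z^{3k+2})(1+z^{3k+1}+z^{3k+2})}{1+z+z^2}
\end{equation}
is a reciprocal polynomial with coefficients in $\{-1,0,1\}$, and
\begin{equation}
N(P_k)=4k+3,\qquad Z(P_k)=2.
\end{equation}
Both zeros on the circle are simple. Every reciprocal polynomial $P$ of degree at least $2$ with coefficients in $\{-1,0,1\}$ satisfies $Z(P)\ge2$.

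Besides that, for every $k\ge1$ the cosine polynomial
\begin{equation}\label{eq:Tk}
T_k(\theta)=\cos\theta+\sum_{j=0}^{k-1}\big(\cos(8j+3)\theta-\cos(8j+5)\theta\big)+\cos(8k+3)\theta
\end{equation}
has exactly six zeros in $[0,2\pi)$.
\end{thm}

\begin{thm}\label{thm:unimod}
There is a constant $C$ such that for every odd $n$ there exists a reciprocal polynomial of degree $n$ whose coefficients all have modulus one and which has at most $C$ zeros on the unit circle, counted with multiplicity.
\end{thm}

\textbf{Remarks.} 1. The starting point of our constructions is the idea of Tselishchev \cite{Tse26}, whose proof in turn uses a method from \cite{OU20}. In \cite{Tse26} the reciprocal of a product of sines $\Phi$ is expanded on each side of the real line. The two expansions have unit coefficients and are mirror images of each other up to sign. Together they form a crystalline-type measure whose spectrum is the zero set of $\Phi$. We use the same pair of expansions for a polynomial $\Phi$ with zeros at roots of unity, but we cut them off after finitely many terms. The resulting function has unit coefficients and changes sign only at the zeros of $\Phi$.

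2. The truncation creates many double zeros, and the difficulty is to remove them without leaving the prescribed set of coefficients. In Theorem~\ref{thm:height} we do it by completing a square, and in Theorem~\ref{thm:unimod} by a slow rotation of the coefficients.

3. We do not know whether the conclusion of Theorem~\ref{thm:unimod} holds for even $n$.

\subsection{Finite sets of coefficients which force zeros}

Our third result shows that the third value in Theorem~\ref{thm:height} is necessary, and that no fixed finite set of values is sufficient in Theorem~\ref{thm:unimod}.

\begin{thm}\label{thm:force}
A set $R$ forces zeros in each of the following cases:
\begin{enumerate}
\item[(a)] $R$ is a finite subset of the unit circle;
\item[(b)] $R$ consists of two real numbers.
\end{enumerate}
\end{thm}

Both parts contain the theorem of Bedert. Part (a) applies, for example, to roots of unity of any fixed order. Part (b) is new when the two numbers have opposite signs, different absolute values and a rational ratio, as for $R=\{-1,2\}$. Together with Theorem~\ref{thm:height} it gives a complete answer for all real sets symmetric about the origin, and in fact for a larger class.

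\begin{cor}\label{cor:class}
Suppose that a set $R\subset\R$ contains $c$ and $-c$ for some $c\ne0$. Then $R$ forces zeros if and only if it has no other elements.
\end{cor}

\textbf{Remarks.} 1. We do not classify all finite sets. In particular, our results leave open the real sets with at least three elements which contain numbers of both signs but no pair $\pm c$. Our proof of Theorem~\ref{thm:force} also gives no rate of growth.

2. The first step of that proof, which shows that the coefficients are piecewise periodic, is due to Erd\'elyi \cite{Erd16} and Sahasrabudhe \cite{Sah19}. We include a short version of their argument because we need it for complex coefficients. Passing to a limit along a subsequence and comparing the top coefficient with the constant term are ideas used by Bedert \cite{Bed23}. The conclusion of the proof, which rests on the identities \eqref{eq:residues} and \eqref{eq:finitepart}, is different from his.

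The three theorems are proved in Sections~\ref{sec:height}, \ref{sec:unimod} and \ref{sec:force}, and the corollary in Section~\ref{sec:class}.

\subsection{Usage of Large Language Models}

The results and the text of this note were produced by a language model. The proofs do not rely on computer calculations.

\section{Two expansions of $1/\Phi$: the proof of Theorem~\ref{thm:height}}\label{sec:height}

\subsection{}

Let $\Phi$ be a real reciprocal polynomial of degree $D\ge1$ with $\Phi(0)=1$, and suppose that it divides $1-z^M$. Since $\Phi(z)=z^D\Phi(1/z)$, the expansions of $1/\Phi$ inside and outside the unit circle have the same coefficients:
\begin{equation}
\frac1{\Phi(z)}=\sum_{m\ge0}c_mz^m\quad(|z|<1),\qquad
\frac1{\Phi(z)}=\sum_{m\ge0}c_mz^{-D-m}\quad(|z|>1).
\end{equation}
The quotient $\Psi=(1-z^M)/\Phi$ is a polynomial of degree $M-D$. Computing it from each of the two expansions, we get
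\begin{equation}\label{eq:Psi}
\Psi(z)=\sum_{m=0}^{M-D}c_mz^m=-\sum_{m=0}^{M-D}c_mz^{M-D-m}.
\end{equation}

Put
\begin{equation}
A(z)=\Phi(z)-z^D(1-z^M),\qquad A^*(z)=z^{M+D}A(1/z)=z^M\Phi(z)+1-z^M.
\end{equation}
Both polynomials are divisible by $\Phi$, and $P=AA^*/\Phi$ is a reciprocal polynomial of degree $2M+D$. Multiplying out, we find
\begin{equation}
P=z^M\Phi+(1-z^M)(1-z^{M+D})-z^D\Psi+z^{M+D}\Psi.
\end{equation}
We substitute the second expression from \eqref{eq:Psi} into the term $-z^D\Psi$ and the first one into the term $z^{M+D}\Psi$. This gives
\begin{equation}\label{eq:main}
\begin{split}
P(z)={}&1+\sum_{m=0}^{M-D}c_mz^{M-m}+z^M\big(\Phi(z)-1-z^D\big)\\
&+\sum_{m=0}^{M-D}c_mz^{M+D+m}+z^{2M+D}.
\end{split}
\end{equation}
The exponents in the five terms on the right belong to the pairwise disjoint sets
\begin{equation}
\{0\},\quad [D,M],\quad (M,M+D),\quad [M+D,2M],\quad \{2M+D\}.
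\end{equation}
Hence every nonzero coefficient of $P$ is a coefficient either of $\Phi$ or of $1/\Phi$.

\subsection{}

Now let $D=2$ or $D=3$, and take
\begin{equation}
\Phi(z)=1+z+\dots+z^D,\qquad M=(D+1)k.
\end{equation}
Then $1/\Phi=(1-z)/(1-z^{D+1})$. So $c_m=1$ for $m\equiv0$ and $c_m=-1$ for $m\equiv1$ modulo $D+1$, and $c_m=0$ otherwise. By \eqref{eq:main} all coefficients of $P$ belong to $\{-1,0,1\}$, and $N(P)=4k+D+1$.

On the unit circle we have $|P|=|A|^2/|\Phi|$, where
\begin{equation}
A(z)=1+z+\dots+z^{D-1}+z^{M+D}.
\end{equation}
If $A(z)=0$ and $|z|=1$, then $|1+z+\dots+z^{D-1}|=1$; for trinomials this is a classical observation, cf.\ \cite{Sel56}. For $D=2$ it means that $z=e^{\pm2\pi i/3}$. For $D=3$ and $z=e^{i\theta}$ it means that $|1+2\cos\theta|=1$, that is, $z\in\{-1,\pm i\}$. In both cases we obtain exactly the zeros of $\Phi$. They are simple zeros of $A$, because $|A'|\ge M>0$ on the circle. Therefore $P$ has exactly $D$ zeros on the circle, and they are simple.

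For $D=2$ the polynomial $P$ is the one in \eqref{eq:Pk}. For $D=3$ the formula \eqref{eq:main} shows that
\begin{equation}
e^{-i(8k+3)\theta}P(e^{2i\theta})=2T_k(\theta),
\end{equation}
and so $T_k$ has exactly six zeros in $[0,2\pi)$.

\subsection{The lower bound}

We recall a classical inequality. Let $F$ be a real trigonometric polynomial of degree $K\ge1$ which does not change sign. The average of its translates by the multiples of $2\pi/K$ equals $\ft F(0)+2\Re(\ft F(K)e^{iK\theta})$, and it does not change sign either. Hence
\begin{equation}\label{eq:fejer}
|\ft F(0)|\ge2|\ft F(K)|.
\end{equation}
In the case of equality the average vanishes somewhere, and then $F$ has at least $K$ distinct zeros in a period.

Let $P$ be a reciprocal polynomial of degree $n\ge2$ with coefficients in $\{-1,0,1\}$, and let $f$ be given by \eqref{eq:fdef}. If $n$ is even, then $f$ violates \eqref{eq:fejer}. So it changes sign, and therefore does so at least twice in a period.

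If $n=2K-1$, then $P(-1)=0$. Suppose that there are no other zeros on the circle. The trigonometric polynomial $F(\theta)=2\cos(\theta/2)f(\theta)$ has degree $K\ge2$ and a single zero in a period, so it does not change sign. Since $|\ft F(0)|=2|a(1/2)|\le2$ and $|\ft F(K)|=1$, we have equality in \eqref{eq:fejer}. Then $F$ has at least $K\ge2$ zeros, a contradiction. Theorem~\ref{thm:height} is proved.

\section{Slowly rotating coefficients: the proof of Theorem~\ref{thm:unimod}}\label{sec:unimod}

\subsection{}

Fix a real function $\phi\in C^\infty[0,1]$ which vanishes near $0$ and equals $(1-x)^2$ near $1$, and put $\psi=e^{i\phi}$. For $n=2K-1$ consider
\begin{equation}
S(\theta)=\sum_{k=0}^{K-1}\psi\Big(\frac{k+1/2}{K}\Big)e^{i(k+1/2)\theta},\qquad f_K(\theta)=2\Im S(\theta).
\end{equation}
The function $f_K$ has the form \eqref{eq:fdef} with $|a(m)|=1$ for all $|m|\le n/2$. So it corresponds to a reciprocal polynomial of degree $n$ with coefficients of modulus one. We have to bound the number of zeros of $f_K$ in $[-\pi,\pi]$. The implied constants in this section depend only on $\phi$.

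Denote
\begin{equation}\label{eq:g}
g(\theta)=\frac1{2\sin(\theta/2)}=\sum_{l\in\Z}\frac{(-1)^l}{\theta+2\pi l},
\end{equation}
where series over $\Z$ are summed symmetrically. If $\psi$ were identically $1$, then the coefficients of $f_K$ would come from the two expansions of $g$, and we would have $f_K=2g\cdot(1-\cos K\theta)$. We show that the rotation slightly decreases the amplitude of the oscillating term.

\subsection{Zeros away from the origin}

We apply the Poisson summation formula to the function $\psi(x/K)e^{ix\theta}$ on $[0,K]$, extended by zero. It is piecewise smooth and continuous at the half-integers. Hence
\begin{equation}\label{eq:poisson}
S(\theta)=\sum_{l\in\Z}(-1)^lK\int_0^1\psi(x)e^{ixK(\theta+2\pi l)}\,dx.
\end{equation}
We have $\psi=1$ near $0$ and $\psi(1-\delta)=1+i\delta^2-\delta^4/2+O(\delta^6)$. Repeated integration by parts gives, for real $t\ne0$,
\begin{equation}
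\int_0^1\psi(x)e^{ixt}\,dx=\frac it-ie^{it}\Big(\frac1t-\frac{2i}{t^3}-\frac{12}{t^5}\Big)+O(|t|^{-7}).
\end{equation}
Substitute this into \eqref{eq:poisson}, and use \eqref{eq:g} together with its second and fourth derivatives. For $0<|\theta|\le\pi$ we obtain
\begin{equation}\label{eq:asymp}
S=ig-ie^{iK\theta}B+O(K^{-6}|\theta|^{-7}),\qquad B=g-\frac{ig''}{K^2}-\frac{g^{(4)}}{2K^4}.
\end{equation}

Write $v=1/\sin(\theta/2)$, so that $|v|\ge1$ and $2/|\theta|\le|v|\le\pi/|\theta|$. Then
\begin{equation}
g=\frac v2,\qquad g''=\frac{2v^3-v}{8},\qquad g^{(4)}=\frac{24v^5-20v^3+v}{32},
\end{equation}
and consequently
\begin{equation}
gg^{(4)}-(g'')^2=\frac{20v^6-16v^4}{64}\ge\frac{v^6}{16}.
\end{equation}
With the notation $\eta=|v|/K$ it follows that
\begin{equation}
|B|^2=g^2-\frac{gg^{(4)}-(g'')^2}{K^4}+\frac{(g^{(4)})^2}{4K^8}\le g^2\Big(1-\frac{\eta^4}4+O(\eta^8)\Big).
\end{equation}
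The error term in \eqref{eq:asymp} is $O(|g|\eta^6)$. Therefore for $\eta\le1$
\begin{equation}
\frac{f_K}{2g}\ge1-\frac{|B|}{|g|}-O(\eta^6)\ge\frac{\eta^4}8-O(\eta^6).
\end{equation}
The last expression is positive when $\eta$ is small enough. So there is a constant $C_0$ such that $f_K$ has no zeros with $C_0/K\le|\theta|\le\pi$.

\subsection{Zeros near the origin}

The functions $K^{-1}f_K(t/K)$ extend to entire functions of $t$. They are Riemann sums which converge, uniformly on compact subsets of $\C$, to
\begin{equation}
\frac1i\int_0^1\big(\psi(x)e^{ixt}-\overline{\psi(x)}e^{-ixt}\big)\,dx.
\end{equation}
This is the Fourier transform of a function of modulus one on $[-1,1]$, so it does not vanish identically. By the Hurwitz theorem, the number of zeros of $f_K(t/K)$ in the disc $|t|\le C_0$, counted with multiplicity, is bounded for large $K$. For the finitely many remaining $K$ it is finite. This completes the proof of Theorem~\ref{thm:unimod}.

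\section{Comparison of the middle and the end: the proof of Theorem~\ref{thm:force}}\label{sec:force}

Let $R\subset\C$ be finite. Suppose that there are reciprocal polynomials $P_j$ with coefficients in $R$ such that $N(P_j)\to\infty$ and $Z(P_j)\le d$. Let $f_j$ and $a_j$ be the corresponding functions and sequences from \eqref{eq:fdef}. Each $a_j$ takes values in $E=R\cup\{0\}$. We pass to subsequences freely, and in particular we assume that $\kappa$ does not depend on $j$. Conditions (a) and (b) are used only in the last two subsections.

\subsection{The coefficients are piecewise periodic}

We need the following theorem of McGehee, Pigno and Smith \cite{MPS81}. There is an absolute constant $c>0$ such that for all integers $p_1<\dots<p_K$ and all complex numbers $b_k$
\begin{equation}\label{eq:mps}
\frac1{2\pi}\int_0^{2\pi}\Big|\sum_{k=1}^Kb_ke^{ip_k\theta}\Big|\,d\theta\ge c\sum_{k=1}^K\frac{|b_k|}k.
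\end{equation}

Let $\theta_{1,j},\dots,\theta_{D,j}$ be the zeros of $f_j$ of odd order in $[0,2\pi)$. We may assume that $D$ is fixed and that each $\theta_{l,j}$ converges as $j\to\infty$. Put
\begin{equation}
Q_j(\theta)=\prod_{l=1}^D2\sin\frac{\theta-\theta_{l,j}}2,\qquad Q=\lim_{j\to\infty}Q_j.
\end{equation}
The function $Q_jf_j$ does not change sign on $\R$. In particular it is $2\pi$-periodic rather than antiperiodic, so its frequencies are integers. Choose an even number $q>0$ such that $q\theta\in2\pi\Z$ for every zero $\theta\in2\pi\Q$ of $Q$, and denote
\begin{equation}
s(\theta)=2\sin(q\theta/2),\qquad U=Qs^2,\qquad h_j=sf_j.
\end{equation}
Notice that
\begin{equation}\label{eq:hcoef}
\ft h_j(m)=i\big(a_j(m+q/2)-a_j(m-q/2)\big).
\end{equation}
We claim that the number of frequencies of $h_j$ is bounded.

Let $X_j\subset\Z$ be the set of frequencies of $Uf_j$. Put $\ell=D+2q$ and $L=(\#E)^\ell+q$. We first check that every frequency of $h_j$ lies within distance $L$ of $X_j$. Suppose that $m\in\Z+\kappa$ does not. Then $a_j$ satisfies the recurrence
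\begin{equation}
\sum_t\ft U(t)a_j(p-t)=0\qquad\text{for all integers $p$ with }|p-m|\le L.
\end{equation}
It has order $\ell$ and nonzero extreme coefficients. So the terms of $a_j$ involved in it extend uniquely to a solution $\tilde a$ on the whole of $\Z+\kappa$. Among these terms there are two equal blocks of length $\ell$, hence $\tilde a$ is periodic. A periodic solution is a linear combination of the exponentials $e^{-ix\theta}$ with $\theta\in2\pi\Q$ and $U(\theta)=0$. By the choice of $q$ it has period $q$, and \eqref{eq:hcoef} gives $\ft h_j(m)=0$, as required.

The coefficients of $Uf_j$ belong to a fixed finite set, so there is $\varepsilon>0$ such that $|\ft{Uf_j}|\ge2\varepsilon$ on $X_j$. Consider $F_j=Q_js^2f_j$. Since $Q_j\to Q$, we have $|\ft F_j|\ge\varepsilon$ on $X_j$ for large $j$. Since $F_j=(Q_js)h_j$, every frequency of $F_j$ lies within distance $L'=L+D+q$ of $X_j$. Therefore, if the frequencies of $F_j$ are listed in increasing order, the $k$-th smallest element of $X_j$ has index at most $(2L'+1)k$ in this list. The function $F_j$ does not change sign, and so \eqref{eq:mps} yields
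\begin{equation}
|\ft F_j(0)|=\frac1{2\pi}\int_0^{2\pi}|F_j|\ge\frac{c\varepsilon}{2L'+1}\sum_{k=1}^{\#X_j}\frac1k.
\end{equation}
The left-hand side is bounded. Hence $\#X_j$ is bounded, and the claim follows.

\subsection{The limit function}

We may now assume that
\begin{equation}
h_j(\theta)=\sum_{l=1}^Jb_le^{im_{l,j}\theta},\qquad m_{1,j}<\dots<m_{J,j},
\end{equation}
where $J$ and the numbers $b_l\ne0$ do not depend on $j$. By a diagonal argument we may also assume that each integer linear combination of the sequences $(m_{l,j}-\kappa)_j$ is either eventually constant or tends to infinity in absolute value. Modulo eventually constant sequences, these combinations form a finitely generated torsion-free abelian group. Choosing a basis of this group, we obtain vectors $N_j\in\Z^r$ such that for large $j$
\begin{equation}
m_{l,j}=e_l+\la u_l,N_j\ra,\qquad e_l\in\Z+\kappa,\quad u_l\in\Z^r,
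\end{equation}
and
\begin{equation}\label{eq:generic}
|\la u,N_j\ra|\to\infty\qquad\text{for every nonzero }u\in\Z^r.
\end{equation}
For $u\in\Z^r$ and $y\in\T^r=(\R/2\pi\Z)^r$ put
\begin{equation}
H_u(\theta)=\sum_{l:\,u_l=u}b_le^{ie_l\theta},\qquad H(\theta,y)=\sum_uH_u(\theta)e^{i\la u,y\ra}.
\end{equation}
Then $h_j(\theta)=H(\theta,N_j\theta)$. By \eqref{eq:generic}, for any fixed $u$ and $m$ we have
\begin{equation}\label{eq:Hcoef}
\ft H_u(m)=\ft h_j(m+\la u,N_j\ra)\qquad\text{for large }j.
\end{equation}
In particular $H_{-u}=\overline{H_u}$, so $H$ is real-valued.

\emph{For every $\theta$ the function $H(\theta,\cdot)$ does not change sign.} Indeed, otherwise there are an interval $I$ shorter than $2\pi$ and nonempty open sets $V_+,V_-\subset\T^r$ such that $H>0$ on $I\times V_+$ and $H<0$ on $I\times V_-$. Take $d+q+1$ disjoint subintervals of $I$. By \eqref{eq:generic} and Weyl's criterion, the image of each of them under the map $\theta\mapsto N_j\theta$ becomes equidistributed in $\T^r$. So for large $j$ the function $h_j$ takes both signs in each subinterval. But $h_j=sf_j$ has at most $d+q$ zeros in $I$, a contradiction.

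The largest frequency of $h_j$ equals $(\deg P_j+q)/2$ and tends to infinity. Hence $w=u_J$ is nonzero, and $H_{kw}=0$ for all integers $k$ with $|k|\ge2$. The average of $H(\theta,\cdot)$ over the set $\{y:\la w,y\ra=t\}$, which is a coset of a closed subgroup of $\T^r$, is therefore
\begin{equation}\label{eq:average}
H_0(\theta)+2\Re\big(H_w(\theta)e^{it}\big).
\end{equation}
This expression does not change sign as $t$ varies. Thus
\begin{equation}\label{eq:W}
W(\theta):=H_0(\theta)^2-4|H_w(\theta)|^2\ge0\qquad\text{for all }\theta.
\end{equation}

\subsection{The values at the zeros of the sine}

Since $E$ is finite, we may assume that the limits
\begin{equation}
\alpha(m)=\lim_{j\to\infty}a_j(m),\qquad\beta(m)=\lim_{j\to\infty}a_j(m+\la w,N_j\ra)
\end{equation}
exist for all $m\in\Z+\kappa$. They describe the coefficients of $P_j$ near the middle and near the end. The sequence $\alpha$ takes values in $R$. The sequence $\beta$ takes values in $R$ up to some point and vanishes after it.

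Let $(\gamma,G)$ denote either of the pairs $(\alpha,H_0)$ and $(\beta,H_w)$. By \eqref{eq:hcoef} and \eqref{eq:Hcoef},
\begin{equation}\label{eq:Gcoef}
\ft G(m)=i\big(\gamma(m+q/2)-\gamma(m-q/2)\big).
\end{equation}
Hence $\gamma$ coincides with a $q$-periodic sequence $\gamma_+$ near $+\infty$ and with a $q$-periodic sequence $\gamma_-$ near $-\infty$. Here $\beta_+=0$, while $\alpha_+$, $\alpha_-$ and $\beta_-$ take values in $R$.

The sum of $\ft G$ over the class of $m+q/2$ modulo $q$ telescopes to $i(\gamma_+(m)-\gamma_-(m))$. These sums determine the values of $G$ at the zeros of $s$, that is, the residues of $G/s$. Parseval's identity on $\Z/q\Z$ gives
\begin{equation}
\frac1q\sum_{k=0}^{q-1}|G(2\pi k/q)|^2=\sum_{m\bmod q}|\gamma_+(m)-\gamma_-(m)|^2.
\end{equation}
Applying this to both pairs and using \eqref{eq:W}, we get
\begin{equation}\label{eq:residues}
\sum_{m\bmod q}\Big(|\alpha_+(m)-\alpha_-(m)|^2-4|\beta_-(m)|^2\Big)=\frac1q\sum_{k=0}^{q-1}W(2\pi k/q)\ge0.
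\end{equation}

\subsection{Case (a)}

Now $|\alpha_\pm|=|\beta_-|=1$, so each term on the left of \eqref{eq:residues} is nonpositive. It follows that
\begin{equation}\label{eq:opposite}
\alpha_-=-\alpha_+,
\end{equation}
and that $W$ vanishes at every zero of $s$. The trigonometric polynomial $W$ has integer frequencies and is nonnegative, so these zeros are at least double. Thus $W=s^2V$, where $V$ is a nonnegative trigonometric polynomial. We shall show that its mean value is zero.

For a trigonometric polynomial $F$ put
\begin{equation}
\mathcal L(F)=-\frac12\sum_{k\in\Z}|k|\,\ft F(qk).
\end{equation}
Since $s^2=2-e^{iq\theta}-e^{-iq\theta}$, and $|k+1|+|k-1|-2|k|$ equals $2$ for $k=0$ and vanishes for all other integers $k$, we have $\mathcal L(s^2V)=\ft V(0)$.

Next, for either pair $(\gamma,G)$,
\begin{equation}
\mathcal L(|G|^2)=-\frac12\sum_{m\equiv m'\ (\mathrm{mod}\ q)}\frac{|m-m'|}q\,\ft G(m)\overline{\ft G(m')}.
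\end{equation}
The number $|m-m'|/q$ counts the points $x\equiv m+q/2\pmod q$ lying between $m$ and $m'$. For a fixed $x\in\Z+\kappa$, the sum of $\ft G(m)$ over all $m\equiv x-q/2$ with $m<x$ equals $i(\gamma(x)-\gamma_-(x))$ by \eqref{eq:Gcoef}. The corresponding sum over $m>x$ equals $i(\gamma_+(x)-\gamma(x))$. Changing the order of summation, we obtain
\begin{equation}\label{eq:finitepart}
\mathcal L(|G|^2)=\Re\sum_{x\in\Z+\kappa}\big(\gamma(x)-\gamma_-(x)\big)\overline{\big(\gamma(x)-\gamma_+(x)\big)},
\end{equation}
where only finitely many terms are nonzero.

For $\gamma=\alpha$, by \eqref{eq:opposite}, the real part of each term is $|\alpha(x)|^2-|\alpha_+(x)|^2=0$. For $\gamma=\beta$ it is $|\beta(x)|^2-\Re\big(\beta_-(x)\overline{\beta(x)}\big)$, which is nonnegative because $|\beta(x)|\in\{0,1\}$ and $|\beta_-(x)|=1$. Therefore
\begin{equation}
\ft V(0)=\mathcal L(H_0^2)-4\mathcal L(|H_w|^2)\le0.
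\end{equation}
Hence $V=0$, that is, $|H_0|=2|H_w|$ everywhere.

The function $H_w$ is not identically zero. Choose a compact interval $I$, shorter than $2\pi$, on which it does not vanish. On this interval $2H_w/H_0=e^{i\varphi}$ with a continuous real function $\varphi$. Suppose that $\theta\in I$ and
\begin{equation}\label{eq:phase}
\la w,N_j\ra\theta+\varphi(\theta)\in\pi+2\pi\Z.
\end{equation}
Then the average \eqref{eq:average} with $t=\la w,N_j\ra\theta$ is zero. The function $H(\theta,\cdot)$ is continuous and does not change sign, so it vanishes on the whole coset $\{y:\la w,y\ra=t\}$. This coset contains the point $N_j\theta$, and thus $h_j(\theta)=0$. By \eqref{eq:generic}, the number of solutions of \eqref{eq:phase} in $I$ tends to infinity. This contradicts the fact that $h_j$ has at most $d+q$ zeros in $I$.

\subsection{Case (b)}

The coefficients are now real, so $f_j$ is even and $h_j$ is odd. By \eqref{eq:Hcoef} we have $H_{-u}(0)=-H_u(0)$, which means that $H(0,\cdot)$ is an odd function. It does not change sign, hence it vanishes identically:
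\begin{equation}\label{eq:zero}
H_u(0)=0\qquad\text{for all }u.
\end{equation}
Summing \eqref{eq:hcoef}, we get
\begin{equation}\label{eq:window}
\sum_{t=0}^{q-1}a_j(m+t)=i\sum_{x\ge m+q/2}\ft h_j(x).
\end{equation}
If the distance from $m+q/2$ to each of the points $\la u_l,N_j\ra$ exceeds $\max_l|e_l|$, then the sum on the right is a sum of several numbers $H_u(0)$. So by \eqref{eq:zero} the left-hand side of \eqref{eq:window} vanishes for all such $m$. The number of the remaining $m$ is bounded.

If $R$ does not contain numbers of opposite signs, this shows that $N(P_j)$ is bounded, contrary to our assumption. Otherwise, replacing $P_j$ by $-P_j$ if necessary, we may write $R=\{-\lambda,\mu\}$ with $0<\lambda\le\mu$. The case $\lambda=\mu$ reduces to (a) by scaling, so let $\lambda<\mu$.

By the above, each of the sequences $\alpha_+$, $\alpha_-$, $\beta_-$ has zero sum over a period. So each of them takes the value $\mu$ exactly $q\lambda/(\lambda+\mu)$ times in a period. It follows that
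\begin{equation}
\sum_{m\bmod q}\beta_-(m)^2=q\lambda\mu.
\end{equation}
The sequences $\alpha_+$ and $\alpha_-$ can differ only where one of them equals $\mu$, and therefore
\begin{equation}
\sum_{m\bmod q}\big(\alpha_+(m)-\alpha_-(m)\big)^2\le\frac{2q\lambda}{\lambda+\mu}(\lambda+\mu)^2<4q\lambda\mu.
\end{equation}
This contradicts \eqref{eq:residues}, and Theorem~\ref{thm:force} is proved.

\section{Sets containing two opposite numbers: the proof of Corollary~\ref{cor:class}}\label{sec:class}

By scaling we may assume that $c=1$. The set $\{-1,1\}$ forces zeros by \cite{Bed23}, or by Theorem~\ref{thm:force}. Suppose that $R$ contains a third number $t$. If $t=0$, we apply Theorem~\ref{thm:height}. For $t\ne0$ we use the identity
\begin{equation}
\Sigma_K(\theta):=2\sum_{k=0}^{K-1}(-1)^k\cos\big((k+\tfrac12)\theta\big)=\frac{1-(-1)^K\cos K\theta}{\cos(\theta/2)}.
\end{equation}
The function $\Sigma_K$ has the form \eqref{eq:fdef}, with $n=2K-1$ and coefficients $\pm1$.

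If $|t|>1$, then, as in the example \eqref{eq:known}, we take
\begin{equation}
f(\theta)=\operatorname{sign}(t)\big(\Sigma_K(\theta)+2(|t|-1)\cos(\theta/2)\big).
\end{equation}
The two middle coefficients equal $t$ and all the others are $\pm1$. For $|\theta|<\pi$ the first summand in the brackets is nonnegative and the second one is positive.

If $0<|t|<1$, we choose $K$ with $(-1)^K=\operatorname{sign}(t)$ and take
\begin{equation}
f(\theta)=(1-|t|)\Sigma_K(\theta)+|t|\Sigma_{K+1}(\theta).
\end{equation}
Now the two extreme coefficients equal $t$ and all the others are $\pm1$. For $|\theta|<\pi$ both summands are nonnegative. They can vanish simultaneously only if $e^{iK\theta}=(-1)^K$ and $e^{i(K+1)\theta}=(-1)^{K+1}$, which would give $e^{i\theta}=-1$.

In both cases $K$ can be arbitrarily large, and $z=-1$ is the only zero of the corresponding polynomial on the unit circle. Hence $R$ does not force zeros.

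\begin{thebibliography}{BEFL08}

\bibitem[Bed23]{Bed23} B.~Bedert, \emph{On the zeros of reciprocal Littlewood polynomials}, arXiv:2312.04454.

\bibitem[Bed24]{Bed24} B.~Bedert, \emph{An improved lower bound for a problem of Littlewood on the zeros of cosine polynomials}, arXiv:2407.16075.

\bibitem[BEFL08]{BEFL08} P.~Borwein, T.~Erd\'elyi, R.~Ferguson, R.~Lockhart, \emph{On the zeros of cosine polynomials: solution to a problem of Littlewood}, Ann. of Math. (2) \textbf{167} (2008), 1109--1117.

\bibitem[Erd16]{Erd16} T.~Erd\'elyi, \emph{The number of unimodular zeros of self-reciprocal polynomials with coefficients in a finite set}, Acta Arith. \textbf{176} (2016); arXiv:1602.02284.

\bibitem[Erd20]{Erd20} T.~Erd\'elyi, \emph{Improved lower bound for the number of unimodular zeros of self-reciprocal polynomials with coefficients in a finite set}, Acta Arith. \textbf{192} (2020); arXiv:1702.05823.

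\bibitem[JS21]{JS21} T.~Ju\v{s}kevi\v{c}ius, J.~Sahasrabudhe, \emph{Cosine polynomials with few zeros}, Bull. Lond. Math. Soc. \textbf{53} (2021), 877--892.

\bibitem[Lit68]{Lit68} J.~E.~Littlewood, \emph{Some problems in real and complex analysis}, Heath, Lexington, 1968.

\bibitem[MPS81]{MPS81} O.~C.~McGehee, L.~Pigno, B.~Smith, \emph{Hardy's inequality and the $L^1$ norm of exponential sums}, Ann. of Math. (2) \textbf{113} (1981), 613--618.

\bibitem[OU20]{OU20} A.~Olevskii, A.~Ulanovskii, \emph{Fourier quasicrystals with unit masses}, C. R. Math. Acad. Sci. Paris \textbf{358} (2020), 1207--1211.

\bibitem[Sah19]{Sah19} J.~Sahasrabudhe, \emph{Counting zeros of cosine polynomials: on a problem of Littlewood}, Adv. Math. \textbf{343} (2019); arXiv:1610.07680.

\bibitem[Sel56]{Sel56} E.~S.~Selmer, \emph{On the irreducibility of certain trinomials}, Math. Scand. \textbf{4} (1956), 287--302.

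\bibitem[Tse26]{Tse26} A.~Tselishchev, \emph{A new example of crystalline-type measure with unit masses and an application to tiling of the real line by translates of a function}, arXiv:2608.09354.

\end{thebibliography}

\end{document}
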